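\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[Cellularity of tilting categories, and a converse]{Cellularity of tilting categories over arbitrary rings, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the tilting modules for a reductive group form a strictly object-adapted cellular category in every characteristic, including $2$. We then construct tilting modules with unimodular symmetric forms over $\Z[q,q^{-1}]$. They give one cellular category which, after base change and completion under sums and summands, contains the tilting modules for the quantum group over any commutative ring. Finally we prove a converse: every cellular algebra over a field or a Euclidean domain, together with its cellular basis, comes from a tilting module for a quasi-hereditary algebra with duality. This answers a question of Bellamy and Thiel.
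\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T(G)$ be the category of tilting modules for a connected reductive group $G$ in characteristic $p>0$. Building on \cite{AST}, Andersen proved in \cite{A}, Theorem 2.6, that for $p>2$ this is a strictly object-adapted cellular category (SOACC) in the sense of \cite{EL}. The anti-involution comes from non-degenerate symmetric contravariant forms on the indecomposable tilting modules. He obtains these by adding a form to its transpose. This fails for $p=2$, and that case is left open in \cite{A}, Remark 2.5(2).

We first remove the restriction on $p$, both for $G$ and for its subgroup schemes $G_rT$ (Theorem \ref{field}). The key observation is that a form minus its transpose is alternating, and that a Weyl module has no non-zero alternating contravariant form.

Next we remove the assumption that we work over a field. Over a general ring there is no Krull--Schmidt theorem, and a form which is unimodular on the highest weight space need not be unimodular. We therefore build the module and the form together, one weight at a time. This works for any quasi-hereditary algebra with a symmetric triangular basis, over any commutative ring (Theorem \ref{ring}). For a quantum group it gives an SOACC over $\Z[q,q^{-1}]$ whose objects and bases commute with all specializations, and every tilting module is a summand of a sum of the specialized objects. Over a local ring the whole tilting category is an SOACC (Theorem \ref{quantum}). There is no condition on the root datum, on $q$, or on the characteristic.

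Our last result says that this construction produces all cellular algebras. Bellamy and Thiel ask in the introduction to \cite{BT} whether every finite dimensional split cellular algebra is the endomorphism algebra of a tilting object, and whether all cellular structures arise in this way. Let $B$ be a cellular algebra over a field, or more generally over a Euclidean domain. We construct a quasi-hereditary algebra $S$ with duality, whose weight poset is the cell poset of $B$, and a tilting module $Q$ with $\End_S(Q)\simeq B$ (Theorem \ref{converse}). The given anti-involution becomes the adjoint for a symmetric form on $Q$, and the given cellular basis is obtained exactly by factoring through tilting modules with a highest weight. These may have to be decomposable; over a field the indecomposable ones recover the basis modulo lower cells. The theorem is false over $\Z/4$. We do not know whether it holds over $\Z[q,q^{-1}]$.

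Let us compare with earlier work. The factorization which gives our bases is that of \cite{AST}, a paper preceded by \cite{ALZ}. It was extended to highest weight categories over fields in \cite{BS}, Theorem 5.10, and in \cite{BT}, where a symmetric self-duality of the indecomposable tilting objects is required of the duality. Fiebig \cite{F} obtains symmetric forms on indecomposable tilting modules over certain local rings, and he too builds tilting modules weight space by weight space. Cruz \cite{C} proves cellularity of endomorphism algebras over Noetherian rings for tilting modules satisfying an indecomposability condition after extension to fields. What we add to these results is the unconditional existence of the forms, and the converse. The induction in the proof of the converse is in the spirit of Dlab and Ringel's construction of quasi-hereditary algebras one heredity ideal at a time, \cite{DR}.

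Section 2 treats fields and Section 3 treats commutative rings. Section 4 contains the converse and two examples showing its limits.

\section{Tilting modules in arbitrary characteristic}

\subsection{Cellular categories}\label{soacc}
All ground rings $R$ are commutative and non-zero. Consider an $R$-linear category with an $R$-linear anti-involution $*$ which fixes all objects. Suppose we are given a set $\Lambda$ of objects, a partial order $\leq$ on $\Lambda$ with the descending chain condition, and a finite subset $Y(Q,\lambda)\subset \Hom(\lambda,Q)$ for each object $Q$ and each $\lambda\in\Lambda$. We call this an \emph{SOACC over} $(\Lambda,\leq)$ if the following hold.
\begin{enumerate}
\item[(C1)] The morphisms $yz^*$ with $\lambda\in\Lambda$, $y\in Y(Q,\lambda)$, $z\in Y(P,\lambda)$ form a basis of $\Hom(P,Q)$.
\item[(C2)] For $\lambda,\nu\in\Lambda$ we have $Y(\lambda,\lambda)=\{\id_\lambda\}$, and $Y(\nu,\lambda)=\emptyset$ unless $\lambda\leq\nu$.
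\end{enumerate}
The basis elements belonging to $\lambda$ make up the \emph{cell} $\lambda$.

The multiplication rule required in \cite{EL}, Definition 2.4, follows from these conditions. Indeed, a morphism $\lambda\to Q$ is a linear combination of elements of $Y(Q,\lambda)$ and of morphisms factoring through objects $\nu<\lambda$. Apply this to $f$ and $g$ in a composite $fg^*$. By induction, every morphism factoring through $\lambda$ lies in the span of the cells $\leq\lambda$. Hence the cells in a lower set $\Gamma\subset\Lambda$ span the ideal generated by the $\id_\lambda$, $\lambda\in\Gamma$. Moreover $\varphi yz^*\equiv\sum_{y'}r_\varphi(y',y)\,y'z^*$ modulo lower cells, with coefficients independent of $z$. In particular, all endomorphism algebras are cellular in the sense of \cite{GL}.

\subsection{Basic notation}\label{notation}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, with maximal torus $T$ and Frobenius kernels $G_r$. We follow the conventions of \cite{A}. Let $\CC$ be the category of finite dimensional modules for $G$ or for $G_rT$. The tilting modules for $G_rT$ are the projective ones, and we denote their category by $\PP_r$.

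The Chevalley anti-involution $\tau$ gives a duality $D$ on $\CC$. A homomorphism $M\to DN$ is the same as a \emph{contravariant pairing}, i.e.\ a bilinear map $b:M\times N\to k$ with $b(gm,n)=b(m,\tau(g)n)$. Its transpose $b^t$ is again contravariant. We write $\Delta(\lambda)$ for the standard module with highest weight $\lambda$, fix a highest weight vector $v_\lambda$ in it, and set $\nabla(\lambda)=D\Delta(\lambda)$. We need only the following standard facts, see \cite{J}, Chapters II.4, II.9, II.11 and II.E.
\begin{enumerate}
\item[(H1)] $\Ext^1(\Delta(\lambda),\nabla(\mu))=0$ for all $\lambda,\mu$.
\item[(H2)] The contravariant forms on $\Delta(\lambda)$ are the multiples of one symmetric form with $(v_\lambda,v_\lambda)=1$.
\item[(H3)] Every tilting module is a direct sum of indecomposable modules $T(\lambda)\simeq DT(\lambda)$. Here $\Delta(\lambda)\subset T(\lambda)$, the quotient is filtered by modules $\Delta(\mu)$ with $\mu<\lambda$, and $T(\lambda)_\lambda=kv_\lambda$.
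\end{enumerate}

\subsection{Symmetric forms}

\begin{lem}\label{extend}
Let $N\subset M$ in $\CC$, and suppose that $N$ and $M/N$ have $\Delta$-filtrations. Then every symmetric contravariant form on $N$ extends to a symmetric contravariant form on $M$.
\end{lem}

\begin{proof}
By induction we may assume $M/N=\Delta(\mu)$. If $X$ has a $\Delta$-filtration, then $\Ext^1(M/N,DX)=0$ by (H1). So contravariant pairings extend from $N\times X$ to $M\times X$, and likewise from $X\times N$ to $X\times M$. Using this twice, we extend the given form to a contravariant form $b$ on $M$.

The form $c=b-b^t$ vanishes on $N\times N$, so it induces a pairing on $N\times M/N$. Extend this to a pairing $a$ on $M\times M/N$, and regard $a$ as a form on $M$ with $a(M,N)=0$. Then $b'=b-a$ still extends the given form. For $n\in N$ and $m\in M$ we have
$$(b'-b'^{\,t})(n,m)=c(n,m)-a(n,m)+a(m,n)=0.$$
The form $b'-b'^{\,t}$ is alternating, so it descends to an alternating form on $M/N=\Delta(\mu)$. This vanishes at $(v_\mu,v_\mu)$ and is therefore zero by (H2).
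\end{proof}

\begin{prop}\label{fieldforms}
Every tilting module in $\CC$ has a non-degenerate symmetric contravariant form.
\end{prop}

\begin{proof}
It suffices to treat $T(\lambda)$. By Lemma \ref{extend} the form in (H2) extends to a symmetric contravariant form on $T(\lambda)$. The resulting map $T(\lambda)\to DT(\lambda)\simeq T(\lambda)$ is non-zero on the line $T(\lambda)_\lambda$. So it is not nilpotent, and by Fitting's lemma it is bijective.
\end{proof}

\begin{thm}\label{field}
For every prime $p$ the category $\T(G)$ is an SOACC over the poset of dominant weights, with $\lambda$ represented by $T(\lambda)$. The category $\PP_r$ is cellular, and it satisfies all the requirements of \cite{EL}, Definition 2.4, except the descending chain condition.
\end{thm}

\begin{proof}
In \cite{A}, Proposition 2.4, Theorems 2.6 and 5.1, and Remark 5.2, these statements are deduced from the existence of a non-degenerate symmetric contravariant form on each indecomposable tilting module. The hypothesis $p>2$ enters only through \cite{A}, Remark 2.3, which provides these forms. Proposition \ref{fieldforms} replaces that remark.
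\end{proof}

In particular, the generators for $\T(G)$ in \cite{A}, Theorem 2.8, also work for $p=2$.

\begin{rem}
Our argument evaluates forms on vectors, and a formal duality would not suffice. Take $p=2$ and the Schur algebra $\End_{\mathfrak S_2}(V\otimes V)$ with $\dim V=2$. The flip $u$ is a central self-adjoint involution in this algebra, acting trivially on both Weyl modules. Twist the identification $D^2\simeq\id$ by $u$. Symmetry now means $b(y,x)=b(x,uy)$. All contravariant forms on the tilting module $V\otimes V$ are symmetric in the usual sense. Hence those which are symmetric in the twisted sense kill the image of $u-1$ and are degenerate.
\end{rem}

\section{Tilting modules over a commutative ring}

In this section $R$ is arbitrary. A form on a free $R$-module $M$ of finite rank is \emph{unimodular} if it identifies $M$ with $M^*=\Hom_R(M,R)$.

\subsection{Based algebras}
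A \emph{based algebra with weight poset} $(\Lambda,\leq)$ is the direct sum $A$ of all morphism spaces in an SOACC with finitely many objects over the \emph{opposite} poset $(\Lambda,\geq)$. This is the symmetric version of the based quasi-hereditary algebras in \cite{KM} and \cite{BS}. Thus $A$ has an anti-involution $*$, orthogonal idempotents $e_i=e_i^*$ with sum $1$ indexed by a finite set $I\supset\Lambda$, and subsets $Y(i,\lambda)\subset e_iAe_\lambda$. For $\nu\in\Lambda$ the set $Y(\nu,\lambda)$ is empty unless $\nu\leq\lambda$. By (C1),
\begin{equation}\label{generate}
A=\sum_{\lambda\in\Lambda}Ae_\lambda A.
\end{equation}

For an $A$-module $M$ we set $M_i=e_iM$. If $M$ is free of finite rank over $R$, then $DM$ is $M^*$ with the action $(af)(m)=f(a^*m)$. Contravariant pairings are defined using $*$. Distinct weight spaces $M_i$ are orthogonal under them.

Let $A^{>\lambda}$ be the ideal generated by the $e_\nu$ with $\nu>\lambda$, and set
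$$\Delta(\lambda)=Ae_\lambda/A^{>\lambda}e_\lambda,\qquad \nabla(\lambda)=D\Delta(\lambda).$$
Let $v_\lambda\in\Delta(\lambda)$ be the image of $e_\lambda$. The following facts can be read off from the basis of $A$, using Subsection \ref{soacc}. The set $Y(i,\lambda)v_\lambda$ is a basis of $\Delta(\lambda)_i$. The module $Ae_i$ has a filtration with $|Y(i,\nu)|$ factors $\Delta(\nu)$ for each $\nu$. The module $A^{>\lambda}e_\lambda$ is filtered by modules $\Delta(\nu)$ with $\nu>\lambda$, and it is generated by vectors of such weights $\nu$. Finally,
\begin{equation}\label{corner}
e_\lambda Ae_\lambda=Re_\lambda\oplus e_\lambda A^{>\lambda}e_\lambda .
\end{equation}
For $a,a'\in Ae_\lambda$ let $(av_\lambda,a'v_\lambda)$ be the coefficient of $e_\lambda$ in $a^*a'$. This is a symmetric contravariant form on $\Delta(\lambda)$ with $(v_\lambda,v_\lambda)=1$.

\begin{lem}\label{ext}
We have $\Ext^1_A(\Delta(\lambda),\nabla(\mu))=0$ for all $\lambda,\mu$. The space $\Hom_A(\Delta(\lambda),\nabla(\mu))$ is zero for $\lambda\neq\mu$, and for $\lambda=\mu$ it has the above form as a basis.
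\end{lem}

\begin{proof}
A contravariant pairing on $\Delta(\lambda)\times\Delta(\mu)$ is determined by its values on $v_\lambda\times\Delta(\mu)_\lambda$, and also by its values on $\Delta(\lambda)_\mu\times v_\mu$. This gives the second statement. The $\Ext$-group is a quotient of $\Hom_A(A^{>\lambda}e_\lambda,\nabla(\mu))$, which vanishes unless $\mu>\lambda$. If $\mu>\lambda$, we dualize a given extension. This interchanges $\lambda$ and $\mu$, so the extension splits.
\end{proof}

A module is \emph{tilting} if it has a finite $\Delta$-filtration and a finite $\nabla$-filtration. When $R$ is a field, $A$ is a split quasi-hereditary algebra with standard modules $\Delta(\lambda)$. Then (H1) and (H2) hold by Lemma \ref{ext} and (H3) holds by \cite{R}. So Proposition \ref{fieldforms} applies to $A$-modules, with the same proof.

For any module $Q$ we define the space of \emph{primitive vectors}
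$$Q^\lambda=\{x\in Q_\lambda\mid A^{>\lambda}x=0\}=\Hom_A(\Delta(\lambda),Q).$$
By Lemma \ref{ext} this functor is exact on modules with a $\nabla$-filtration. For such a module, induction on the filtration shows that $Q^\lambda$ is free of rank $(Q:\nabla(\lambda))$ and commutes with base change.

\subsection{Polarized tilting modules}
A \emph{polarized tilting module} is a module with a $\Delta$-filtration, equipped with a unimodular symmetric contravariant form. It is self-dual and hence tilting. We say that it \emph{has highest weight} $\lambda$ if it contains $\Delta(\lambda)$, with $(v_\lambda,v_\lambda)=1$, and the quotient is filtered by modules $\Delta(\mu)$ with $\mu<\lambda$. It need not be indecomposable.

The next lemma makes a form unimodular at one more weight.

\begin{lem}\label{step}
Let $M$ have a $\Delta$-filtration and a symmetric contravariant form $b$. Let $\mu\in\Lambda$, and suppose $b$ is unimodular on $M_\nu$ for all $\nu>\mu$. Then there is a module $M'\supset M$, with $M'/M$ a finite direct sum of copies of $\Delta(\mu)$, and a symmetric contravariant extension of $b$ to $M'$ which is unimodular on $M'_\mu$.
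\end{lem}

\begin{proof}
Let $V$ be the free $R$-module $(DM)_\mu=M_\mu^*$. Set
$$P=Ae_\mu\otimes_R V,\qquad P'=A^{>\mu}e_\mu\otimes_R V,$$
and let $\alpha:P\to DM$ be the action map. Each $\Delta(\nu)$ with $\nu>\mu$ has a presentation by direct sums of modules $Ae_{\nu'}$ with $\nu'>\mu$. By the horseshoe lemma so does $P'$. The map $b:M\to DM$ is bijective on these weight spaces, so it induces a bijection $\Hom_A(P',M)\to\Hom_A(P',DM)$. Let $\kappa:P'\to M$ be the homomorphism with $b\circ\kappa=\alpha|_{P'}$.

Using (\ref{corner}) we define bilinear forms $\sigma_x$ on $V$, depending linearly on $x\in e_\mu Ae_\mu$, by
$$\sigma_{e_\mu}=0,\qquad \sigma_x(f,f')=f'\big(\kappa(x\otimes f)\big)\quad\text{for }x\in e_\mu A^{>\mu}e_\mu .$$
If $x=yz^*$ with $y,z\in e_\mu Ae_\nu$ and $\nu>\mu$, then
$$\sigma_x(f,f')=(y^*f')\big(\kappa(z^*\otimes f)\big)=b\big(\kappa(y^*\otimes f'),\kappa(z^*\otimes f)\big).$$
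As $b$ is symmetric, we get $\sigma_x(f,f')=\sigma_{x^*}(f',f)$ for all $x$. Therefore
$$s(a\otimes f,a'\otimes f')=\sigma_{a'^*a}(f,f')$$
is a symmetric contravariant form on $P$. Since $\kappa$ is $A$-linear,
\begin{equation}\label{s}
s(u,u')=\alpha(u')(\kappa(u))\quad\text{for }u\in P',\ u'\in P.
\end{equation}

Give $M\oplus P$ the symmetric contravariant form
$$\big((m,u),(m',u')\big)\mapsto b(m,m')+\alpha(u)(m')+\alpha(u')(m)+s(u,u').$$
By (\ref{s}) and the definition of $\kappa$, the submodule $\{(\kappa(u),-u)\mid u\in P'\}$ lies in the radical. Let $M'$ be the quotient by this submodule. It contains $M$, and $M'/M=P/P'=\Delta(\mu)\otimes V$. By (\ref{corner}) we have $M'_\mu=M_\mu\oplus M_\mu^*$. In dual bases the Gram matrix of this space is $\left(\begin{smallmatrix}b&1\\1&0\end{smallmatrix}\right)$, which is invertible.
\end{proof}

\begin{prop}\label{exist}
For each $\lambda\in\Lambda$ there is a polarized tilting module $T_\lambda$ with highest weight $\lambda$.
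\end{prop}

\begin{proof}
Start with $\Delta(\lambda)$. Its form is unimodular at every $\nu\in\Lambda$ with $\nu\not<\lambda$. Apply Lemma \ref{step} successively to all $\mu<\lambda$, taking larger weights first. The step at $\mu$ changes the weight space at $\nu\in\Lambda$ only if $\nu\leq\mu$. So we end with a $\Delta$-filtered module $T_\lambda$ such that $T_\lambda\to DT_\lambda$ is bijective at every $\nu\in\Lambda$. By (\ref{generate}) its kernel and cokernel are zero.
\end{proof}

\subsection{Cellularity}\label{cell}
Fix any polarized tilting modules $T_\lambda$ with highest weights $\lambda\in\Lambda$. Let $Q$ have a $\nabla$-filtration. We call a subset $Y(Q,\lambda)\subset\Hom_A(T_\lambda,Q)$ \emph{admissible} if $y\mapsto y(v_\lambda)$ maps it bijectively onto a basis of $Q^\lambda$. Such sets exist because $\Ext^1_A(T_\lambda/\Delta(\lambda),Q)=0$. For $y:T_\lambda\to Q$ we write $y^*:DQ\to DT_\lambda=T_\lambda$ for the dual map. If $Q$ is polarized, this is the adjoint of $y$.

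The following is \cite{AST}, Theorem 3.1, over a ring.

\begin{prop}\label{basis}
Let $P$ and $Q$ have $\nabla$-filtrations, and choose admissible sets for them. The maps $yz^*$ with $\lambda\in\Lambda$, $y\in Y(Q,\lambda)$, $z\in Y(P,\lambda)$ form a basis of $\Hom_A(DP,Q)$.
\end{prop}

\begin{proof}
List $\Lambda$ as $\lambda_1,\dots,\lambda_n$ with larger weights first. Let $H_j$ consist of the homomorphisms which vanish on the weight spaces for $\lambda_1,\dots,\lambda_j$. By (\ref{generate}) we have $H_n=0$. Put $\lambda=\lambda_j$. We show that the maps $yz^*$ belonging to $\lambda$ give a basis of $H_{j-1}/H_j$.

These maps lie in $H_{j-1}$, since $T_\lambda$ has none of the weights $\lambda_1,\dots,\lambda_{j-1}$. For $f\in(DP)_\lambda=P_\lambda^*$ we have
\begin{equation}\label{leading}
yz^*(f)=f(z(v_\lambda))\,y(v_\lambda).
\end{equation}
Hence they are linearly independent modulo $H_j$.

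Let $\varphi\in H_{j-1}$. Then $A^{>\lambda}\varphi(DP)=\varphi(A^{>\lambda}DP)=0$. So $\varphi$ maps $P_\lambda^*$ into $Q^\lambda$, and there are $x_y\in P_\lambda$ with $\varphi(f)=\sum_y f(x_y)\,y(v_\lambda)$ for all $f\in P_\lambda^*$. If $a\in e_\lambda A^{>\lambda}$ and $h\in DP$, then $\varphi(ah)=0$, so that $h(a^*x_y)=0$. Thus $x_y\in P^\lambda$. Expanding $x_y$ in the vectors $z(v_\lambda)$ and using (\ref{leading}), we see that $\varphi$ is a combination of the $yz^*$ modulo $H_j$.
\end{proof}

\begin{thm}\label{ring}
Let $A$ be a based algebra over a commutative ring $R$, with weight poset $(\Lambda,\leq)$.
\begin{enumerate}
\item The polarized tilting modules, with all $A$-homomorphisms and with $*$ given by adjoints, form an SOACC over $(\Lambda,\leq)$ in which $\lambda$ is represented by $T_\lambda$.
\item For every homomorphism $R\to R'$, base change preserves polarized tilting modules, their highest weights, admissible sets and the cellular bases.
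\item Every tilting module is a summand of a finite direct sum of modules $T_\lambda$.
\item If $R$ is local, every tilting module can be polarized. Hence the category of all tilting modules is an SOACC.
\end{enumerate}
\end{thm}

\begin{proof}
The $T_\lambda$ exist by Proposition \ref{exist}, and Proposition \ref{basis} gives (C1). We have $(T_\nu)^\lambda=0$ unless $\lambda\leq\nu$, and $\{\id\}$ is an admissible choice of $Y(T_\lambda,\lambda)$. This proves (1). Part (2) holds because $Q^\lambda$ commutes with base change.

Let $Q$ be tilting. Proposition \ref{basis} with $P=DQ$ writes $\id_Q$ as a finite sum of maps factoring through the $T_\lambda$. This proves (3).

The same proposition gives a basis of the contravariant forms on $Q$, namely the forms $(x,x')\mapsto(z^*x,y^*x')$ with $y,z\in Y(DQ,\lambda)$, $\lambda\in\Lambda$. Transposition interchanges $y$ and $z$, and this basis commutes with base change. So if $R$ is local with residue field $k$, every symmetric contravariant form on $k\otimes Q$ lifts to a symmetric contravariant form on $Q$. Lift a non-degenerate one, which exists by Proposition \ref{fieldforms}. The Gram determinant of the lift is a unit. This proves (4).
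\end{proof}

\subsection{Quantum groups and reductive groups}
Fix a root datum of finite type, with Weyl group $\mathcal W$ and dominant weights $X^+$. For a finite lower set $\pi\subset X^+$ let $S(\pi)$ be the generalized $q$-Schur algebra over $\Z[q,q^{-1}]$, see \cite{D}. It is a quotient of Lusztig's modified quantum group with divided powers. It has weight idempotents $1_\mu$, $\mu\in\mathcal W\pi$, and an anti-involution $*$ which fixes them and interchanges $E_i$ and $F_i$.

We use the main result of Doty and Giaquinto \cite{DG} in its integral form. For each $\lambda\in\pi$ choose weight vectors $y\in S(\pi)^-1_\lambda$, including $1_\lambda$, whose images form a basis of the integral Weyl module with highest weight $\lambda$. Then the products $yz^*$, with $y$ and $z$ belonging to the same $\lambda$, form a basis of $S(\pi)$. In our language, $S(\pi)$ is a based algebra with weight poset $\pi$, and its standard modules are the Weyl modules. For a lower set $\pi'\subset\pi$, the algebra $S(\pi')$ is the quotient by the cells outside $\pi'$.

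Let $R$ be a commutative ring with a chosen unit $q$. Denote by $\T_R$ the union, over all $\pi$, of the categories of tilting modules for $R\otimes S(\pi)$. This is the category of tilting modules of type $1$ for the quantum group over $R$. For $R=k$ and $q=1$ it is $\T(G)$, see \cite{Do} and \cite{D}.

\begin{thm}\label{quantum}
There are polarized tilting modules $T_\lambda$ over $\Z[q,q^{-1}]$, with highest weights $\lambda\in X^+$, such that the following hold for every $(R,q)$.
\begin{enumerate}
\item The polarized modules in $\T_R$ form an SOACC over $X^+$, with $\lambda$ represented by $R\otimes T_\lambda$. The cellular bases between the modules $R\otimes T_\lambda$ can be taken to be specializations of bases over $\Z[q,q^{-1}]$.
\item Every module in $\T_R$ is a summand of a finite direct sum of modules $R\otimes T_\lambda$.
\item If $R$ is local, for instance a field of any characteristic, then $\T_R$ is an SOACC.
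\end{enumerate}
\end{thm}

\begin{proof}
Construct $T_\lambda$ by Proposition \ref{exist} for the finite set $\pi=\{\mu\in X^+\mid\mu\leq\lambda\}$. Enlarging $\pi$ does not affect standard modules, homomorphisms, forms or admissible sets. Any finite collection of modules is defined over a single $R\otimes S(\pi)$. So all the statements follow from Theorem \ref{ring}.
\end{proof}

\subsection{Ringel duality}
We shall need a version of Ringel duality \cite{R} which keeps track of forms and bases. Ringel dual pairs acting on a module with a symmetric form also appear in \cite{BM}.

\begin{prop}\label{ringel}
Let $A$ be a based algebra with weight poset $\Lambda$. Let $\TT$ be the orthogonal sum of the $T_\lambda$ and set $S=\End_A(\TT)$.
\begin{enumerate}
\item $S$ is a based algebra with the opposite weight poset.
\item Each $e_i\TT$ is a polarized tilting module for $S$, and $e_\lambda\TT$ has highest weight $\lambda$.
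\item $Y(i,\lambda)$ acts as an admissible set of maps $e_\lambda\TT\to e_i\TT$.
\item The action gives isomorphisms $e_iAe_j\simeq\Hom_S(e_j\TT,e_i\TT)$ which take $*$ to the adjoint.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Theorem \ref{ring}(1). Evaluation at $v_\lambda$ is an $S$-linear map $\Hom_A(T_\lambda,\TT)\to\TT^\lambda$. It kills the maps factoring through $T_\nu$ with $\nu<\lambda$, and it takes the union of the sets $Y(T_\nu,\lambda)$, $\nu\in\Lambda$, to a basis. So the standard module for $S$ is
$$\Delta_S(\lambda)=\TT^\lambda=\Hom_A(\Delta(\lambda),\TT),$$
with generator $v_\lambda$. The functor $\Hom_A(-,\TT)$ is exact on $\Delta$-filtered modules. Applied to $Ae_i$, it gives a filtration of $e_i\TT$ with $|Y(i,\nu)|$ factors $\Delta_S(\nu)$. For $i=\lambda$ the bottom factor is $\TT^\lambda$. The form on $\TT$ is contravariant for $S$ and unimodular on $e_i\TT$. This proves (2).

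By (2) and self-duality, the $S$-primitive vectors of weight $\lambda$ in $e_i\TT$ form a free module of rank $|Y(i,\lambda)|$. Since $A$ commutes with $S$, this module contains the vectors $yv_\lambda$, $y\in Y(i,\lambda)$. These form a basis of $e_i\Delta(\lambda)$, which is an $R$-direct summand of $\TT$ of the same rank. Hence they form a basis of the primitive vectors. This proves (3). Now Proposition \ref{basis} for $S$ shows that the map in (4) takes a basis to a basis. It respects $*$ because the form on $\TT$ is contravariant for $A$.
\end{proof}

\section{Cellular algebras as endomorphism algebras}

\subsection{The converse theorem}
Let $B$ be a cellular $R$-algebra in the sense of \cite{GL}, with finite poset $(\Lambda,\leq)$. So $B$ has a basis $C^\lambda_{st}$, where $\lambda\in\Lambda$ and $s,t$ run through a finite set $K(\lambda)$. It has an anti-involution with $(C^\lambda_{st})^*=C^\lambda_{ts}$, and
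$$aC^\lambda_{st}\equiv\sum_u r_a(u,s)C^\lambda_{ut}$$
modulo the cells $<\lambda$, with coefficients independent of $t$.

\begin{thm}\label{converse}
Let $R$ be a field or a Euclidean domain, and let $B$ be as above. There exist a based algebra $S$ with weight poset $(\Lambda,\leq)$, a polarized tilting $S$-module $Q$, polarized tilting $S$-modules $T_\lambda$ with highest weights $\lambda$, and admissible sets $Y(Q,\lambda)=\{y^\lambda_s\mid s\in K(\lambda)\}$, such that
$$B\longrightarrow\End_S(Q),\qquad C^\lambda_{st}\longmapsto y^\lambda_s\,(y^\lambda_t)^*$$
is an isomorphism of algebras with anti-involution.
\end{thm}

The proof occupies the next two subsections. Together with Theorem \ref{ring} it gives the following characterization.

\begin{cor}
A finite dimensional algebra over a field is cellular if and only if it is the endomorphism algebra of a tilting module for a based algebra. In particular, every cellular algebra over a field is the endomorphism algebra of a tilting object in a split highest weight category with duality.
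\end{cor}

\subsection{A module attached to a minimal cell}
In this subsection and the next, $R$ is a field or a Euclidean domain, with fraction field $\mathbb K$. We recall some facts from \cite{GL}, Sections 2 and 3. The cell module $W(\lambda)$ has a basis $w_s$, $s\in K(\lambda)$, with $aw_s=\sum_ur_a(u,s)w_u$. It is killed by all cells $\nu\not\geq\lambda$. It has a symmetric contravariant form $\phi_\lambda$, and $C^\lambda_{st}w=\phi_\lambda(w_t,w)w_s$.

If $\ell\in R$ is prime, the simple $B/\ell B$-modules are the non-zero quotients of the $W(\lambda)/\ell W(\lambda)$ by the radicals of their forms. They are absolutely simple and pairwise non-isomorphic. We call $\lambda$ the \emph{label} of such a module. The cell $\lambda$ does not kill a simple module with label $\lambda$. Therefore:
\begin{equation}\label{label}
\text{A simple $B/\ell B$-module killed by all cells $\nu\not>\lambda$ has label $>\lambda$.}
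\end{equation}

For vectors $m,m'$ in a module with a symmetric form, we write $[m,m']$ for the operator $n\mapsto(m',n)m$. Its adjoint is $[m',m]$.

\begin{lem}\label{dilation}
Let $\mu\in\Lambda$ be minimal and put $W=W(\mu)$. There is a $B$-module $N\supset W$, free of finite rank over $R$, with a unimodular symmetric contravariant form, such that
\begin{enumerate}
\item[(a)] the map $N\to W^*$ given by the form is onto, so that $W$ is an $R$-direct summand of $N$;
\item[(b)] $C^\mu_{st}$ acts on $N$ as $[w_s,w_t]$;
\item[(c)] the cells $\lambda\not\geq\mu$ kill $N$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with an algebraic version of the Gelfand--Naimark--Segal construction. Extend $(w_s,w_t)\mapsto C^\mu_{st}$ to a bilinear map $C:W\times W\to B$. Since $\mu$ is minimal, $aC(w,w')b=C(aw,b^*w')$ for $a,b\in B$. Let $\theta_{st}(x)$ be the coefficient of $C^\mu_{st}$ in $x\in B$, and let $(w^s)$ be the basis dual to $(w_s)$. On the free $B$-module with generators $\xi_s$, $s\in K(\mu)$, define
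$$(a\xi_s,b\xi_t)=\theta_{st}(a^*b).$$
This form is contravariant. It is symmetric because $\theta_{st}(x)=\theta_{ts}(x^*)$. Let $N$ be the quotient by its radical. It is torsion free, hence free over $R$. We have
$$\big(a\xi_s,\,C(w,w')\xi_t\big)=w^s(a^*w)\,w^t(w').$$
So the class of $C(w,w')\xi_t$ in $N$ is $w^t(w')\iota(w)$, where $\iota(w)\in N$ is characterized by $(a\xi_s,\iota(w))=w^s(a^*w)$. The map $\iota$ is $B$-linear. Taking $a=1$ shows that it is injective and that (a) holds. In $N$ we have
$$C(w,w')a\xi_s=C(w,a^*w')\xi_s=w^s(a^*w')\,\iota(w)=(\iota(w'),a\xi_s)\,\iota(w),$$
which is (b). The cells $\lambda\not\geq\mu$ span an ideal on which all $\theta_{st}$ vanish, which gives (c). If $R$ is a field we are done.

In general the form is only non-degenerate over $\mathbb K$. We make it unimodular by gluing along discriminant forms, a classical technique for lattices, cf.\ \cite{W}. Let $N^\#\subset\mathbb K\otimes N$ be the dual lattice. The $B$-module $d(N)=N^\#/N$ has finite length and a non-degenerate symmetric contravariant form with values in $\mathbb K/R$. Properties (a)--(c) are preserved by the following two operations.
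\begin{enumerate}
\item[(i)] Replace $N$ by the preimage in $N^\#$ of a totally isotropic submodule $H\subset d(N)$. This replaces $d(N)$ by $H^\perp/H$.
\item[(ii)] Add an orthogonal summand $L$, non-degenerate over $\mathbb K$, which is killed by all cells $\nu\not>\mu$.
\end{enumerate}

Suppose $d(N)\neq0$. Choose a simple submodule $U$, killed by the prime $\ell$ and with label $\lambda$. By (b) and (c) all cells $\nu\not>\mu$ kill $d(N)$, so $\lambda>\mu$ by (\ref{label}). We shall decrease the number of composition factors of $d(N)$ with label $\lambda$, while increasing only the numbers for labels $>\lambda$. Order $\Lambda$ linearly, with smaller elements first. The vector of these numbers then decreases lexicographically, so after finitely many steps $d(N)=0$.

If the form vanishes on $U$, use (i) with $H=U$. Otherwise let $\bar W$ be the quotient of $W(\lambda)$ by the radical of $\phi_\lambda$, and let $\rho:\bar W\to U$ be the quotient map. As $U$ is absolutely simple, there is $u\in R$, prime to $\ell$, with
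$$(\rho w,\rho w')=\frac u\ell\,\phi_\lambda(w,w')\quad\text{in }\mathbb K/R .$$

There is a free $R$-module $P$ with a symmetric form such that $P^\#/P\simeq R/\ell$ is generated by a vector $\eta$ with $(\eta,\eta)=-u/\ell$. To see this, run the Euclidean algorithm
$$r_0=\ell,\quad r_1=-u,\quad r_{i-1}=a_ir_i-r_{i+1}\quad(1\leq i\leq n),$$
ending with a unit $r_n$ and $r_{n+1}=0$. Take the tridiagonal Gram matrix with diagonal $a_1,\dots,a_n$ and neighbouring entries $-1$. Its determinant is $\ell/r_n$. The first vector of the dual basis is $\eta=(r_1,\dots,r_n)/\ell$, and it has the stated properties.

Apply (ii) with $L=\bar W\otimes P$. The module $d(L)$ is filtered by $\bar W/\ell\bar W$ and copies of $\bar W^\#/\bar W$. All cells $\nu\not>\lambda$ kill both $\bar W^\#/\bar W$ and the kernel of $\bar W/\ell\bar W\to U$. So by (\ref{label}), $d(L)$ has one composition factor $U$, and all its other factors have labels $>\lambda$. Now
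$$H=\{(\rho w,\,w\otimes\eta)\mid w\in\bar W\}\subset d(N)\oplus d(L)$$
is a totally isotropic submodule. The self-dual module $U$ is a composition factor of $H$, and hence also of its dual $(d(N)\oplus d(L))/H^\perp$. So (i) removes at least two factors $U$, whereas (ii) added one. This completes the step.
\end{proof}

\subsection{Adjoining one object for each cell}

\begin{prop}\label{embed}
There is an SOACC over $(\Lambda,\leq)$ with object set $\{0\}\sqcup\Lambda$ such that $\End(0)=B$ as an algebra with anti-involution, $Y(0,\lambda)=\{y^\lambda_s\mid s\in K(\lambda)\}$, and
\begin{equation}\label{exact}
y^\lambda_s(y^\lambda_t)^*=C^\lambda_{st}\quad\text{for all }\lambda,s,t.
\end{equation}
\end{prop}

\begin{proof}
We regard a category with finitely many objects as an algebra with idempotents $e_i$, and we use induction on $|\Lambda|$. If $\Lambda$ is empty then $B=0$ and there is nothing to prove. Otherwise let $\mu$ be minimal, let $J$ be the ideal spanned by the cell $\mu$, and put $\bar B=B/J$. By induction we have an algebra $\bar A$ for $\bar B$, with idempotents $\bar e_i$ and sets $\bar Y(i,\lambda)$.

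\emph{Step 1: an $\bar A$-module with a form.}
Take $W\subset N$ from Lemma \ref{dilation} and set $E=W^\perp$. This is a $B$-submodule and an $R$-direct summand of $N$, with $E^\perp=W$. By (b) it is killed by $J$. Let $A'$ be the quotient of $\bar A$ by the $*$-stable ideal spanned by the cells $\lambda\not>\mu$. By (c), $E$ is a module for $B'=\bar e_0A'\bar e_0$. Let $F$ be the quotient of $A'\bar e_0\otimes_{B'}E$ by its $R$-torsion. It is an $\bar A$-module, free of finite rank over $R$, with the symmetric contravariant form
$$(a\otimes x,\,a'\otimes x')=(x,\,a^*a'x').$$
Its weight space $F_0$ is $E$ with the given form, and $F_\lambda=0$ unless $\lambda>\mu$.

\emph{Step 2: the algebra.}
For $\lambda>\mu$ embed $F_\lambda$ isometrically, as an $R$-direct summand, in a free module $N_\lambda$ with a unimodular symmetric form. This is possible because $\left(\begin{smallmatrix}\gamma&1\\1&0\end{smallmatrix}\right)$ is invertible for every symmetric matrix $\gamma$. Set $N_0=N$, set $N_\mu=Rv$ with $(v,v)=1$, and set $N_\lambda=0$ for $\lambda\not\geq\mu$. Let $\tilde N\supset F$ be the orthogonal sum of all the $N_i$, and let $M=F^\perp$ in $\tilde N$. Then $M$ is the direct sum of the free modules $M_i=M\cap N_i$, with $M_0=W$ and $M_\mu=Rv$. Define
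$$A=\{(a,g)\in\bar A\times\End_R(\tilde N)\mid gx=ax\text{ and }g^*x=a^*x\text{ for all }x\in F\}.$$
This is an algebra with anti-involution $(a,g)\mapsto(a^*,g^*)$. The projections $\pr_i$ onto the $N_i$ give $*$-fixed orthogonal idempotents with sum $1$, namely $e_\mu=(0,\pr_\mu)$ and $e_i=(\bar e_i,\pr_i)$ for $i\neq\mu$.

The projection $A\to\bar A$ is onto. Indeed, write $\tilde N=F\oplus F'$ as $R$-modules. Given $a\in\bar A$, define a bilinear form $\beta$ on $\tilde N$ by
$$\beta(x,n)=(ax,n),\qquad\beta(n,x)=(n,a^*x)\qquad(x\in F,\ n\in\tilde N),$$
and $\beta(F',F')=0$. The two rules agree on $F\times F$ by contravariance. There is a $g$ with $\beta(n,n')=(gn,n')$, and then $(a,g)\in A$.

The kernel of $A\to\bar A$ consists of the maps $\tilde N/F\to M$. Since $\tilde N/F=M^*$, it has a basis $[m,m']$, where $m,m'$ run through a basis of $M$. In particular, $e_0Ae_0$ is an extension of $\bar B$ by the span of the $[w_s,w_t]$. Sending $b\in B$ to the pair consisting of its class in $\bar B$ and its action on $N$ gives a $*$-homomorphism $B\to e_0Ae_0$. By (b) it maps $J$ isomorphically onto this span, so it is an isomorphism. We identify $B$ with $e_0Ae_0$.

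\emph{Step 3: the basis.}
For $i,\lambda\neq\mu$ lift $\bar Y(i,\lambda)$ to a subset $Y(i,\lambda)$ of $e_iAe_\lambda$, lifting $\bar e_\lambda$ to $e_\lambda$. Put $Y(\mu,\lambda)=\emptyset$ for $\lambda\neq\mu$. Let $Y(i,\mu)$ consist of the elements $(0,[m,v])$, where $m$ runs through a basis of $M_i$. For $i=0$ we use the basis $(w_s)$, and for $i=\mu$ we use $v$. Since $[m,v][m',v]^*=[m,m']$, the cell $\mu$ is a basis of the kernel of $A\to\bar A$. The other cells lift a basis of $\bar A$. So (C1) holds. Condition (C2) holds because $[v,v]=\pr_\mu$ and $M_\lambda=0$ unless $\lambda\geq\mu$.

\emph{Step 4: the equations (\ref{exact}).}
They hold for $\lambda=\mu$. For $\lambda\neq\mu$ they hold modulo $J$, so that
$$C^\lambda_{st}-y^\lambda_s(y^\lambda_t)^*=\sum_{i,j\in K(\mu)}\gamma^\lambda_{(s,i),(t,j)}\,C^\mu_{ij}.$$
Applying $*$ shows that the matrix $\gamma^\lambda$ is symmetric. If $\lambda\not\geq\mu$, both terms on the left kill $N$. As $J$ acts faithfully on $N$, we get $\gamma^\lambda=0$ in this case.

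For each $\lambda>\mu$ choose a free module $Z_\lambda$ with a unimodular symmetric form, containing vectors $z_{s,i}$ with Gram matrix $\gamma^\lambda$. Repeat Steps 2 and 3 with $N_\lambda$ replaced by the orthogonal sum $N_\lambda\oplus Z_\lambda$. This does not change $e_0Ae_0$. If the old lift was $y^\lambda_s=(\bar y^\lambda_s,g_s)$, extend $g_s$ by zero and take as the new lift
$$(\bar y^\lambda_s,g'_s),\qquad g'_s=g_s+\sum_i[w_i,z_{s,i}].$$
This pair lies in the new algebra because $w_i$ and $z_{s,i}$ are orthogonal to $F$. As $Z_\lambda$ is orthogonal to the old $N_\lambda$,
$$g'_s(g'_t)^*=g_sg_t^*+\sum_{i,j}(z_{s,i},z_{t,j})\,[w_i,w_j].$$
Hence the new lifts satisfy (\ref{exact}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The algebra $A$ from Proposition \ref{embed} is based with weight poset $(\Lambda,\geq)$. Proposition \ref{ringel} gives a based algebra $S=\End_A(\TT)$ with weight poset $(\Lambda,\leq)$. Take $Q=e_0\TT$, use the $e_\lambda\TT$ as the polarized tilting $S$-modules with highest weights $\lambda$, and let $Y(Q,\lambda)=Y(0,\lambda)$. The theorem follows from Proposition \ref{ringel}(2)--(4) and (\ref{exact}).
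\end{proof}

\begin{rem}
By (\ref{leading}) and the proof of Proposition \ref{basis}, the class of $yz^*$ modulo lower cells depends only on the vectors $y(v_\lambda)$ and $z(v_\lambda)$, and not on the choice of $T_\lambda$. Over a field we may therefore factor through the indecomposable modules $T(\lambda)$, as is done in \cite{AST} and \cite{BT}. We then recover the given anti-involution, cell ideals and cell modules, and the given basis modulo lower cells.
\end{rem}

\subsection{Two examples}

\begin{example}
The indecomposable tilting modules do not suffice to recover every basis exactly. The algebra $B=k\times k$ has the cellular basis $C^\mu=(1,0)$, $C^\lambda=(1,1)$, with $\mu<\lambda$. If $B=\End(Q)$, then $Q$ is decomposable. So $C^\lambda=\id_Q$ does not factor through an indecomposable module.
\end{example}

\begin{example}
Theorem \ref{converse} fails for $R=\Z/4$. Let $B$ be the commutative algebra with basis $1,x,z$ and relations $x^2=z^2=0$, $xz=2z$. It is cellular for $*=\id$, with $C^\mu=z$, $C^\lambda=x$, $C^\nu=1$ and $\mu<\lambda<\nu$.

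If the theorem held, then $B$ would be an endomorphism algebra in an SOACC over this poset, with $Y(Q,\lambda)=\{y\}$, $Y(Q,\mu)=\{w\}$, $x=yy^*$ and $z=ww^*$. Write $Y(\lambda,\mu)=\{m_1,\dots,m_n\}$. There are a scalar $c$, a row $a$, a column $b$, and symmetric matrices $\xi,\phi$ with
$$ym_i=a_iw,\qquad y^*w=\sum_ib_im_i,\qquad m_i^*m_j=\phi_{ij}\,\id_\mu,$$
$$y^*y=c\,\id_\lambda+\sum_{i,j}\xi_{ij}m_im_j^*.$$
The three relations in $B$ give $c=0$, $a\xi a^t=0$, $w^*w=0$ and $ab=2$. Computing $m_i^*y^*w$ and $y^*ym_j$ in two ways gives $\phi b=0$ and $ba=\xi\phi$. Therefore
$$2b=bab=\xi\phi b=0,\qquad 2a\xi=aba\xi=a\xi(\phi\xi)=a\xi a^tb^t=0.$$
So we can write $b=2b'$ and $a\xi=2a'$. Then
$$2=ab=2ab'=abab'=a\xi\phi b'=a'\phi b=0,$$
a contradiction.
\end{example}

\begin{thebibliography}{ALZ}

\bibitem[A]{A} H.~H.~Andersen, Tilting modules and cellular categories, J. Pure Appl. Algebra 224 (2020); arXiv:1912.00817.

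\bibitem[ALZ]{ALZ} H.~H.~Andersen, G.~I.~Lehrer and R.~B.~Zhang, Cellularity of certain quantum endomorphism algebras, arXiv:1303.0984.

\bibitem[AST]{AST} H.~H.~Andersen, C.~Stroppel and D.~Tubbenhauer, Cellular structures using $U_q$-tilting modules, Pacific J. Math. 292 (2018), 21--59.

\bibitem[BT]{BT} G.~Bellamy and U.~Thiel, Cellularity of endomorphism algebras of tilting objects, Adv. Math. 404 (2022); arXiv:2107.07887.

\bibitem[BM]{BM} T.~Braden and C.~Mautner, Matroidal Schur algebras, arXiv:1609.04507.

\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, Semi-infinite highest weight categories, arXiv:1808.08022.

\bibitem[C]{C} T.~Cruz, Characteristic tilting modules and Ringel duality in the Noetherian world, arXiv:2405.00729.

\bibitem[DR]{DR} V.~Dlab and C.~M.~Ringel, A construction for quasi-hereditary algebras, Compositio Math. 70 (1989), 155--175.

\bibitem[Do]{Do} S.~Donkin, On Schur algebras and related algebras I, J. Algebra 104 (1986), 310--328.

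\bibitem[D]{D} S.~Doty, Presenting generalized $q$-Schur algebras, Represent. Theory 7 (2003), 196--213.

\bibitem[DG]{DG} S.~Doty and A.~Giaquinto, Cellular bases of generalized $q$-Schur algebras, Math. Proc. Cambridge Philos. Soc. 162 (2017); arXiv:1012.5983.

\bibitem[EL]{EL} B.~Elias and A.~Lauda, Trace decategorification of the Hecke category, J. Algebra 449 (2016), 615--634.

\bibitem[F]{F} P.~Fiebig, Tilting modules and torsion phenomena, arXiv:2009.08677.

\bibitem[GL]{GL} J.~Graham and G.~Lehrer, Cellular algebras, Invent. Math. 123 (1996), 1--34.

\bibitem[J]{J} J.~C.~Jantzen, \emph{Representations of Algebraic Groups}, second edition, Mathematical Surveys and Monographs 107, American Mathematical Society (2003).

\bibitem[KM]{KM} A.~Kleshchev and R.~Muth, Based quasi-hereditary algebras, J. Algebra 558 (2020), 504--522.

\bibitem[R]{R} C.~M.~Ringel, The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences, Math. Z. 208 (1991), 209--223.

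\bibitem[W]{W} C.~T.~C.~Wall, Quadratic forms on finite groups, and related topics, Topology 2 (1963), 281--298.

\end{thebibliography}
\end{document}
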